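\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Reflection groups with log terminal quotients]{Reflection groups with log terminal quotients in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}
\def\gotn{{\mathfrak n}}
\def\gotm{{\mathfrak m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Let $V$ be a vector space of dimension $n$ over an algebraically closed field of characteristic $p>n(n-1)/2$, and let $G<\GL(V)$ be finite. When $G$ is generated by reflections, transvections included, we prove that $V/G$ is either an affine space or not log terminal.

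For arbitrary $G$ we prove that $V/G$ is log terminal if and only if the subgroup generated by the reflections has polynomial invariants and index prime to $p$. In particular, log terminal linear quotients are Cohen--Macaulay in this range. For every $p\geq 5$ the range is the largest possible.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, a vector space $V$ of dimension $n$, and a finite subgroup $G<\GL(V)$. The quotient $V/G=\Spec k[V]^G$ is a normal $\Q$-factorial variety, so every divisor over it has a log discrepancy. The quotient is {\em log terminal} if all log discrepancies are positive, and {\em log canonical} if none is negative. By a {\em reflection} we mean an element $\sigma$ such that $\sigma-1$ has rank one; it may be a transvection. The reflections in $G$ generate a normal subgroup $W$.

When $p$ does not divide $|G|$ the picture is classical. The quotient is log terminal and Cohen--Macaulay, and by the theorem of Chevalley--Shephard--Todd it is an affine space exactly when $G=W$. Each of these statements fails for modular groups. A reflection group can have a singular quotient, and a quotient need not be log canonical. Yasuda~\cite{Y14,Y19} even found log terminal quotients by $\Z/p$ that are not Cohen--Macaulay. His examples exist whenever $5\leq p\leq n(n-1)/2$; see also Totaro~\cite{Totaro}.

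This leaves two problems. The first, posed by Yasuda~\cite[Problem 3.1]{Y21}, is to decide which wild quotient singularities are log terminal. Criteria have been obtained from the wild McKay correspondence for special groups, such as cyclic $p$-groups~\cite{Y19,TannoY} and certain metacyclic groups~\cite{TavY}. The second is whether log terminal singularities of a given dimension are Cohen--Macaulay once $p$ is large. For threefolds this was proved by Hacon--Witaszek~\cite{HaconW}, and with the bound $p>5$ by Arvidsson--Bernasconi--Lacini~\cite{ABL}. In higher dimensions we know of no earlier answer even for the varieties $V/G$.

For these varieties the difficulty lies with the reflections. If $G$ has none, log terminality passes to all subgroups, and for large $p$ Yasuda's criterion excludes elements of order $p$. This argument is not available for a reflection group. The group $\GL_n(\F_q)$ has a smooth quotient for every $q$, however singular the quotients by its subgroups are.

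Several modular versions of Chevalley--Shephard--Todd's theorem are known. Kemper--Malle~\cite{KM} determined the irreducible reflection groups with polynomial invariants. Broer~\cite{Br05} conjectured that a reflection group has polynomial invariants as soon as $k[V]^G$ is a direct summand of $k[V]$, and he proved this for irreducible groups~\cite{Br10}. Recently Chen~\cite{Chen} proved it for $p$-groups. Extending work of Kemper--Malle and Braun~\cite{Braun}, he also showed that the quotient by a reflection group is smooth if it is smooth away from the origin. The direct summand property implies log terminality, but in general the converse is false, even for reflection groups; see Example~\ref{chartwo}.

We show that for $p>n(n-1)/2$ log terminality is already enough:
$$k[V]^G \hbox{ is polynomial}\iff G=W\hbox{ and }V/G\hbox{ is log terminal},$$
see Corollary~\ref{CST}. No assumption is made on the order of $G$ or on the structure of $V$. In particular, a singular quotient by a reflection group never has rational singularities in this range.

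More generally, Theorem~\ref{main} says that for $p>n(n-1)/2$ and any finite $G$, the quotient $V/G$ is log terminal if and only if $k[V]^W$ is polynomial and $p$ does not divide $|G/W|$. If $p>n(n-1)/2+1$, the same condition describes the log canonical quotients. It follows that a log terminal $V/G$ is isomorphic to the quotient of a vector space by a non-modular group, so it is Cohen--Macaulay and strongly $F$-regular, see Corollary~\ref{tame}. Together with Yasuda's examples this gives the exact threshold for $p\geq 5$: all log terminal linear quotients of dimension $n$ are Cohen--Macaulay if and only if $p>n(n-1)/2$, see Corollary~\ref{threshold}.

The proof uses neither motivic integration nor resolution of singularities. We express log discrepancies in terms of the transfer divided by the different, and restrict this operator to a well chosen stable subspace. Differents are determined by inertia groups in codimension one, so the restricted operator can be computed exactly. Either it is surjective, and then $k[V]^G$ is polynomial, or its image lies in a $(p-1)$-st power of a proper ideal. In the second case we construct a valuation with log discrepancy at most $n(n-1)/2-(p-1)$. Two results that rest on classifications are used, one due to Broer and one to Guralnick; they are stated in Section~\ref{estimate}.

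\section{Preliminaries and the twisted transfer}
\subsection{Notation}
A {\em graded polynomial algebra} is an algebra $S=k[y_1,\ldots,y_n]$ on independent generators of positive degrees. Its maximal homogeneous ideal is $S_+$. Let $E$ be a finite group of graded automorphisms of $S$, and put
$$R=S^E,\qquad Y=\Spec S,\qquad X=\Spec R.$$
The {\em inertia group} of an irreducible $h\in S$ is
$$E_h:=\{\sigma\in E;\ (\sigma-1)S\subseteq hS\}.$$
A non-identity element of $E_h$ is called a {\em reflection} with {\em mirror} $h$. Mirrors are homogeneous. For a linear action on $k[V]$ they are linear forms, and we recover the reflections of the introduction. Reduction modulo $h$ shows that {\em a semi-invariant of $E_h$ that is a unit at $h$ is fixed by $E_h$}; this will be used several times.

For $G<\GL(V)$ we write $G_x$ for the stabilizer of $x\in V$, and $G_L$ for the point-wise stabilizer of a subspace $L$. Equalities between differents or greatest common divisors are meant up to non-zero scalars.

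\subsection{The twisted transfer}
Put $\Tr^E=\sum_{\sigma\in E}\sigma$. The {\em different} $\theta=\theta_E\in S$ is defined by
$$\theta^{-1}S=\{\phi\in\Frac S;\ \Tr^E(\phi S)\subseteq R\}.$$
It is a homogeneous semi-invariant whose irreducible factors are the mirrors. The multiplicity of $h$ in $\theta_E$ equals its multiplicity in $\theta_{E_h}$. If $E'$ is a normal subgroup with polynomial invariants, then $\theta_E=\theta_{E'}\theta_{E/E'}$. For these facts see \cite[Chapter 3]{Benson} and \cite{Br05}; the reduction to inertia groups is also a special case of the ramification formula of Broer--Chuai~\cite{BC}.

The {\em twisted transfer} is
$$T=T_E:S\to R,\qquad T(\phi):=\Tr^E(\phi/\theta).$$
It generates the $S$-module $\Hom_R(S,R)$. So the homogeneous ideal $T(S)$ defines the locus where $R\subseteq S$ does not split, and this locus has codimension at least two. The action has the {\em direct summand property} if $T$ is surjective. This holds when $R$ is polynomial, because then $S$ is free over $R$. The direct summand property implies that $R$ is strongly $F$-regular~\cite{HH}, hence that $X$ is log terminal~\cite[Theorem 3.3]{HaraW}.

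\begin{lemma}\label{character}
If $\sigma\in E$ is a reflection, then $\sigma(\theta)=\det(\sigma\,|\,S_+/S_+^2)^{-1}\theta$.
\end{lemma}

\begin{proof}
Let $h$ be a mirror of $\sigma$. The divisor of $\theta$ is the ramification divisor of $Y\to X$. So a generator of the canonical module of $X$ at the prime $hS\cap R$ pulls back to an invariant form $u\theta\, dy_1\wedge\cdots\wedge dy_n$, where $u$ is a unit at $h$. Then $u$ is a semi-invariant, hence fixed by $\sigma$. Finally, $\sigma$ multiplies $dy_1\wedge\cdots\wedge dy_n$ by its determinant on $S_+/S_+^2$.
\end{proof}

The next lemma uses the familiar device of translating by a fixed vector, as in \cite{Br10} and \cite{BC}.

\begin{lemma}\label{stabilizer}
Let $G<\GL(V)$ be finite and $x\in V$.

(i) If $V/G$ is log terminal (or log canonical), then so is $V/G_x$.

(ii) Some element of $T_G(k[V])$ is non-zero at $x$ if and only if $G_x$ has the direct summand property.

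(iii) If a subgroup of index prime to $p$ has the direct summand property, then so has $G$.
\end{lemma}

\begin{proof}
(i) The map $V/G_x\to V/G$ is \'etale near the image of $x$, so $V/G_x$ has the property there. Translation by $x$ and multiplication by scalars commute with $G_x$. So the property holds near the origin, and then everywhere.

(ii) Let $\mathcal O$ be the completed local ring of $V$ at $x$. After completion at the image of $x$, the ring $k[V]^G$ becomes $\mathcal O^{G_x}$ and the module $k[V]$ becomes a sum of copies of $\mathcal O$. So the first condition says that there is an $\mathcal O^{G_x}$-linear surjection $\mathcal O\to\mathcal O^{G_x}$. It is therefore unchanged when $G$ is replaced by $G_x$, and then $x$ by $0$. A homogeneous ideal that does not vanish at $0$ is the unit ideal.

(iii) Compose a splitting for the subgroup with the average over the cosets.
\end{proof}

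\subsection{Log discrepancies}
A {\em divisorial valuation} over $Y$ is a valuation $v=\rho\ord_D$, where $\rho$ is a positive rational number and $D$ is a prime divisor on a normal modification $Y'\to Y$. Its {\em log discrepancy} is $A_Y(v)=\rho(1+\ord_DK_{Y'/Y})$. The same definitions apply to $X$, see~\cite{Kollar}. A valuation of $\Frac S$ is divisorial over $Y$ if and only if its restriction to $\Frac R$ is divisorial over $X$, and we write $A_X(v)$ for the log discrepancy of the restriction. A non-trivial monomial valuation with non-negative rational weights $v(y_j)$ is divisorial, and $A_Y(v)=\sum_jv(y_j)$.

Let $r$ be the ramification index and $d$ the exponent of the different of $v$ over $\Frac R$. The {\em logarithmic different} is
$$\delta(v):=\rho\,(d-r+1).$$
It is non-negative and additive in towers of separable extensions. It vanishes if $p\nmid r$ and the residue field extension is separable, see~\cite[Chapter III]{Serre}.

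\begin{proposition}\label{hurwitz}
Let $v$ be a divisorial valuation over $Y$.

(i) We have $A_Y(v)-A_X(v)=\delta(v)-v(\theta)$.

(ii) The number $\delta(v)$ is $p-1$ times an element of the value group of $v$. If $E_h$ is a $p$-group, then $p-1$ divides the multiplicity of $h$ in $\theta$.

(iii) Let $\mathcal V$ be a finite, non-empty, $E$-stable set of pairwise non-proportional divisorial valuations over $Y$, and put $\nu=\min_{v\in\mathcal V}v$. Then
$$\inf_{0\neq\phi\in\Frac S}\bigl(\nu(T\phi)-\nu(\phi)\bigr)=\min_{v\in\mathcal V}\bigl(A_Y(v)-A_X(v)\bigr).$$
\end{proposition}

\begin{proof}
We may take $\rho=1$ in (i) and (ii).

(i) Comparing the Hurwitz formula for $Y\to X$ with the one at $D$ gives $A_Y(v)-1+v(\theta)=A_X(v)-r+d$.

(ii) The fixed field of a Sylow $p$-subgroup of the inertia group of $v$ has logarithmic different zero over $\Frac R$. By additivity it suffices to treat a cyclic extension of degree $p$ whose generator $\sigma$ preserves the valuation. The upper valuation ring is generated over the lower one by a single element $y$, namely a uniformizer or a lift of a generator of the residue field. Hence $d$ is $p-1$ times the order of $\sigma y-y$, while $r$ is $1$ or $p$. This proves the first statement. In the second statement $r$ is a power of $p$, so $d\equiv r-1\equiv0$ modulo $p-1$.

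(iii) Fix $v\in\mathcal V$. Let $\gotm$ be the maximal ideal of its valuation ring in $\Frac R$, and $J$ the Jacobson radical of the integral closure of that ring in $\Frac S$. By the definition of the different, $\Tr^E(J^i)=\gotm^{\lfloor (i+d)/r\rfloor}$ for $i\in\Z$. The minimum of $r\lfloor(i+d)/r\rfloor-i$ is $d-r+1$. So
$$v(T\phi)\geq\min_{\sigma\in E}v(\sigma\phi)+\delta(v)-v(\theta),$$
with equality for some $\phi\neq0$. By the approximation theorem, such a $\phi$ can be chosen with arbitrarily large values at the members of $\mathcal V$ outside the orbit of $v$. Now use (i).
\end{proof}

\section{A generalization of Chevalley--Shephard--Todd's theorem}
\subsection{Log terminal quotients}
We can now state the main result. Recall that $W$ is the subgroup generated by the reflections in $G$.

\begin{theorem}\label{main}
Let $G<\GL(V)$ be finite, $n=\dim V$, and suppose that $p>n(n-1)/2$. The following statements are equivalent.

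(a) $V/G$ is log terminal;

(b) $k[V]^W$ is a polynomial algebra and $p$ does not divide $|G/W|$.

\noindent If $p>n(n-1)/2+1$, they are also equivalent to

(c) $V/G$ is log canonical.
\end{theorem}

The proof is by induction on $|G|$. For a reflection group the induction step is the following theorem, which is proved in Section~\ref{estimate}.

\begin{theorem}\label{step}
Suppose $p\geq n+2$ or $n\leq2$. Let $G\neq1$ be a finite subgroup of $\GL(V)$ generated by reflections. Put $U=V^G$, and let $L\supset U$ be a submodule such that $L/U$ is irreducible. Assume that $k[V]^{G_L}$ is polynomial, and that $G_x$ has the direct summand property for all $x\in V\setminus U$.

Then either $k[V]^G$ is polynomial, or there is a divisorial valuation $v$ with
\begin{equation}\label{bound}
A_{V/G}(v)\leq \frac{n(n-1)}2-(p-1).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stabilizer}(iii), statement (b) implies the direct summand property, hence (a) and (c). Conversely, assume (a), or assume (c) and $p>n(n-1)/2+1$. In both cases no valuation satisfies (\ref{bound}). We prove (b) by induction on $|G|$, the trivial group being clear.

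(1) Suppose $G\neq W$; then $n\geq2$. For $W\leq H\leq G$ we have $\theta_H=\theta_G$. By Proposition~\ref{hurwitz}(i) and the additivity and non-negativity of $\delta$, we get $A_{V/H}(v)\geq A_{V/G}(v)$ for all $v$. So $H$ inherits our assumption. By induction $S:=k[V]^W$ is polynomial.

Suppose $\sigma\in G/W$ has order $p$, and take $H/W=\langle\sigma\rangle$. The different of $\langle\sigma\rangle$ on $S$ is $1$, so its twisted transfer is $(\sigma-1)^{p-1}$. Choose homogeneous generators $y_1,\ldots,y_n$ of $S$ of non-decreasing degrees, such that $\sigma$ is unitriangular on their classes in $S_+/S_+^2$. Then $\sigma y_j-y_j\in(y_1,\ldots,y_{j-1})$. The monomial valuation with $v(y_j)=n-j$ therefore satisfies $v(\sigma\phi-\phi)\geq v(\phi)+1$ for $\phi\in S$. The same holds on $\Frac S$, since denominators can be taken invariant. Proposition~\ref{hurwitz}(iii) gives
$$A_{V/G}(v)\leq A_{V/H}(v)\leq\frac{n(n-1)}2-(p-1),$$
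a contradiction. Hence (b).

(2) Suppose $G=W$, and choose $L\supset U=V^G$ as in Theorem~\ref{step}. For $x\notin U$ the group $G_x$ is a proper subgroup. By Lemma~\ref{stabilizer}(i) and induction it satisfies (b), so it has the direct summand property.

We have $G_L=G_x$ for a general $x\in L$. So the subgroup $W'$ generated by the reflections in $G_L$ has polynomial invariants and index prime to $p$ in $G_L$. Let $K$ be the kernel of the action of $G$ on $V/L$. If a reflection $\sigma$ is not in $G_L$, then $(\sigma-1)V=(\sigma-1)L\subseteq L$, so $\sigma\in K$. Hence $G=W'K$ and $G_L=W'(G_L\cap K)$. But $G_L\cap K$ is unipotent, hence a $p$-group. We conclude that $G_L=W'$.

If $n\geq3$, a prime $p>n(n-1)/2$ is at least $n+2$. So Theorem~\ref{step} applies, and $k[V]^G$ is polynomial.
\end{proof}

\begin{corollary}\label{CST}
Suppose $p>n(n-1)/2$. Then $k[V]^G$ is polynomial if and only if $G$ is generated by reflections and $V/G$ is log terminal. The same holds with ``pseudo-rational'' in place of ``log terminal''.
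\end{corollary}

\begin{proof}
If $k[V]^G$ is polynomial then $G=W$, by Serre's theorem~\cite[Theorem 7.2.1]{Benson}. So the first statement follows from Theorem~\ref{main}. If $G=W$, then $k[V]^G$ is factorial~\cite[\S3.9]{Benson} and its canonical module is free. Pseudo-rationality implies that a generator stays regular on every normal modification. So $V/G$ is canonical, and in particular log terminal.
\end{proof}

\subsection{The Cohen--Macaulay property}
Although $G$ may be modular, condition (b) produces no singularities beyond the non-modular ones.

\begin{corollary}\label{tame}
Suppose that $V/G$ is log terminal and $p>n(n-1)/2$, or that it is log canonical and $p>n(n-1)/2+1$. Then $V/G$ is isomorphic to the quotient of an $n$-dimensional vector space by a linear action of the non-modular group $G/W$. In particular, $k[V]^G$ is Cohen--Macaulay and strongly $F$-regular.
\end{corollary}

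\begin{proof}
The algebra $S=k[V]^W$ is polynomial, and by Maschke's theorem $S_+^2$ has a graded $G/W$-stable complement in $S_+$. Then $S$ is the symmetric algebra of this complement.
\end{proof}

\begin{corollary}\label{threshold}
Let $p\geq5$. Every log terminal quotient of $k^n$ by a finite linear group is Cohen--Macaulay if and only if $p>n(n-1)/2$.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{tame}; the other is due to Yasuda. Suppose $p\leq n(n-1)/2$ and put $j=\min(n,p)\geq4$. Let $\Z/p$ act with one Jordan block of size $j$ and $n-j$ blocks of size one. Since $j(j-1)/2\geq p$, the quotient is canonical~\cite{Y14,Y19}. The fixed space has codimension $j-1\geq3$, so the quotient is not Cohen--Macaulay, by Ellingsrud--Skjelbred~\cite{ES}.
\end{proof}

\begin{example}
Let $q$ be a power of $p>n(n-1)/2+1$. The groups $\operatorname{Sp}_n(q)$ for even $n\geq4$ and $\operatorname{SU}_n(q)$ for $n\geq3$ are generated by transvections, and their invariants are not polynomial~\cite{KM}. So their quotients are not log canonical. For the symplectic groups and large $q$, the failure of $F$-purity was found by Singh~\cite{Singh}.
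\end{example}

\begin{example}\label{chartwo}
Corollary~\ref{CST} needs some condition on $p$. Let $p=2$, and let $G$ be generated by three transvections of $k[x_1,\ldots,x_4]$. The first adds $x_1$ to $x_4$, the second adds $x_2$ to $x_3$, and the third adds $x_1+x_2$ to both. Put $\theta=x_1x_2(x_1+x_2)$. The invariant ring is minimally generated by $x_1$, $x_2$ and
\begin{align*}
h&=x_1x_4(x_1+x_4)+x_2x_3(x_2+x_3),\\
y_i&=x_i^4+(x_1^2+x_1x_2+x_2^2)x_i^2+\theta x_i\qquad(i=3,4),
\end{align*}
see~\cite{BC}. The relation is $h^2+\theta h=x_1^2y_4+x_2^2y_3$. This hypersurface has multiplicity two along the plane $x_1=x_2=h=0$, so blowing up that plane is crepant. The blow-up is covered by the charts of $x_1$ and $x_2$, on which the equation can be solved for $y_4$ and $y_3$ respectively. So $V/G$ is singular and canonical. It lacks the direct summand property, since $G$ is a $p$-group~\cite{Chen}.
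\end{example}

\begin{remark}
We do not know the best bound on $p$ in Corollary~\ref{CST}. The groups used in Corollary~\ref{threshold} contain no reflections.
\end{remark}

\section{Algebras with an action by translations}
The proof of Theorem~\ref{step} needs two preparations. The first is well known from Hironaka's theory of additive groups~\cite{Hironaka}; we include the short proof.

\begin{lemma}\label{additive}
Let $L$ be a vector space and $D\subseteq k[L]$ a graded subalgebra, stable under all translations, over which $k[L]$ is finite. Put $F_j=\{\ell\in L^*;\ \ell^{p^j}\in D\}$, and let $\ell_1,\ldots,\ell_r$ be a basis of $L^*$ containing a basis of every $F_j$. Then $D=k[\ell_1^{q_1},\ldots,\ell_r^{q_r}]$ for certain powers $q_i$ of $p$.
\end{lemma}

\begin{proof}
Let $D'$ be generated by the powers $\ell_i^{p^j}$ that lie in $D$. Suppose $\phi\in D\setminus D'$ is homogeneous of least degree. We may assume that none of its monomials is in $D'$. Since $D$ is stable under translations, the Hasse derivatives $\partial^{(\beta)}\phi$ lie in $D$, and so in $D'$ if $\beta\neq0$.

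Let $\ell^\alpha$ occur in $\phi$. For some $i$ with $\alpha_i\neq0$, the exact power $p^j$ dividing $\alpha_i$ satisfies $\ell_i^{p^j}\notin D$. Define $\beta$ by $\ell^\alpha=\ell^\beta\ell_i^{p^j}$. Then $\ell_i^{p^j}$ occurs in $\partial^{(\beta)}\phi$, because $\binom{\alpha_i}{p^j}\neq0$ in $k$. Hence $\beta=0$. It follows that $\phi=\ell^{p^j}$, where $\ell\neq0$ is a combination of basis vectors outside $F_j$. But $\ell\in F_j$, a contradiction. So $D=D'$, and by finiteness every $\ell_i$ contributes a generator.
\end{proof}

Next, let $C$ be a graded polynomial algebra. Let $N$ be an elementary abelian $p$-group with basis $\sigma_1,\ldots,\sigma_r$, acting faithfully on $C[z]=C[z_1,\ldots,z_m]$ by graded $C$-automorphisms
$$\sigma z_j=z_j+t_j(\sigma),\qquad t_j(\sigma)\in C.$$
Consider the matrix $\bigl(t_j(\sigma_i)^{p^l}\bigr)$, with rows indexed by $i$ and columns by the pairs $(j,l)$, $l\geq0$. We call its $r\times r$ minors $\mu$ the {\em Moore minors}. They are homogeneous. If $N=1$, the only Moore minor is $1$.

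\begin{proposition}\label{moore}
The Moore minors are not all zero. Let $\mu_0$ be their greatest common divisor, and put $T_N=\mu_0^{1-p}\Tr^N$.

(i) Let $v$ be a discrete valuation of $\Frac C$ that is non-negative on $C$. Then all coefficients of every $T_N(z^\gamma)$ have value at least $(p-1)\min_\mu v(\mu/\mu_0)$. In particular $T_N(C[z])\subseteq C[z]$.

(ii) The image $T_N(C[z])$ contains $(\mu/\mu_0)^{p-1}$ for every $\mu$.

(iii) Let $\Gamma$ be a finite group of graded automorphisms of $C$ generated by reflections. Let it fix the $z_j$, and suppose it normalizes $N$. Then $\mu_0$ is a semi-invariant of $\Gamma$ with character $\det(\,\cdot\,|N)$, every $\mu/\mu_0$ lies in $C^\Gamma$, and
$$\theta_{N\Gamma}=\theta_\Gamma\,\mu_0^{p-1},\qquad T_{N\Gamma}=T_\Gamma\circ T_N.$$
\end{proposition}

\begin{proof}
Identify $N$ with $\F_p^r$, with coordinates $x_i$. A polynomial of degree less than $r(p-1)$ sums to zero over $N$. For linear forms $\lambda_1,\ldots,\lambda_r$ with coefficients in $\Frac C$ we have Glynn's identity~\cite{Glynn}
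\begin{equation}\label{glynn}
\sum_{\sigma\in N}\prod_i\lambda_i(\sigma)^{p-1}=(-1)^r\det\bigl(\lambda_i(\sigma_j)\bigr)^{p-1}.
\end{equation}
Indeed, the sum is $(-1)^r$ times the coefficient of $(x_1\cdots x_r)^{p-1}$ in the product. Modulo $(x_1^p,\ldots,x_r^p)$ this monomial spans the top degree, on which linear substitutions act by $\det^{p-1}$.

(i) Let $\mathcal O$ be the valuation ring, and $\Lambda\subseteq\Hom(N,\mathcal O)$ the $\mathcal O$-span of the functions $t_j^{p^l}$. It is closed under $p$-th powers and has a basis $\lambda_1,\ldots,\lambda_{r'}$ with $r'\leq r$. So the algebra $\mathcal O[\Lambda]$ of functions on $N$ is spanned by the monomials in the $\lambda_i$ with exponents less than $p$. This algebra separates the points of $N$, so it has rank $p^r$. Hence $r'=r$, some Moore minor is non-zero, and the determinant of the $\lambda_i$ has value $\min_\mu v(\mu)$.

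Each coefficient of $\Tr^N(z^\gamma)$ is the sum over $N$ of an element of $\mathcal O[\Lambda]$. Only the top monomial contributes to such a sum, and (\ref{glynn}) gives the bound. For the last assertion, let $v$ run over the height one primes of $C$.

(ii) Let $\phi_1,\ldots,\phi_r$ be the powers $z_j^{p^l}$ that correspond to the columns of $\mu$. By (\ref{glynn}) we have $\Tr^N(\prod_i\phi_i^{p-1})=(-1)^r\mu^{p-1}$.

(iii) For $\gamma\in\Gamma$ we have $\gamma(t_j(\sigma))=t_j(\gamma\sigma\gamma^{-1})$. So every $\mu$ is a semi-invariant with character $\det(\,\cdot\,|N)$, and $\mu_0$ is a semi-invariant too. The quotients $\mu/\mu_0$ have a common character and no common factor. For each mirror one of them is prime to it, so this character is trivial on all reflections, hence trivial. This is the argument of Stanley and Nakajima for semi-invariants, cf.~\cite{BC}.

By (i), the operator $T_\Gamma T_N=\Tr^{N\Gamma}(\,\cdot\,/\theta_\Gamma\mu_0^{p-1})$ preserves $C[z]$. So $\theta_{N\Gamma}=c\,\theta_\Gamma\mu_0^{p-1}$ for a semi-invariant $c\in C[z]$. The $p$-group $N$ fixes $c$. So does $\Gamma$, by Lemma~\ref{character} and because $\det(\,\cdot\,|N)$ has values in $\F_p^\times$. Hence $T_\Gamma T_N=c\,T_{N\Gamma}$. By (ii), $c$ divides all elements of all the sets $(\mu/\mu_0)^{p-1}T_\Gamma(C)$. These elements have no common factor, so $c$ is a scalar.
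\end{proof}

\section{A discrepancy estimate}\label{estimate}
In this section we prove Theorem~\ref{step}. We shall use the following two results.

\begin{proposition}\label{cited}
(i) {\em (Guralnick~\cite{Guralnick})} If a finite group has no non-trivial normal $p$-subgroup, then each of its faithful representations over $k$ of dimension at most $p-2$ is completely reducible.

(ii) {\em (Broer~\cite{Br10})} A finite irreducible linear group that is generated by reflections and has the direct summand property has a polynomial ring of invariants.
\end{proposition}

Restriction to a stable subspace, which leads to algebras generated by powers of linear forms, is also used by Chen~\cite{Chen}, who attributes the description of these algebras to Braun. The use of a vector fixed by a Sylow subgroup, in step (4), is found in \cite{Chen} as well.

\begin{proof}[Proof of Theorem~\ref{step}]
Put
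$$S=k[V]^{G_L},\qquad E=G/G_L,\qquad R=S^E=k[V]^G,$$
and let $\theta$ and $T$ be the different and the twisted transfer of $E$ on $S$. As before $Y=\Spec S$ and $X=\Spec R$. Put $B=L/U$ and
$$a=\dim V/L,\qquad b=\dim B,\qquad m=\dim U.$$
In steps (1)--(5) we compute the restriction of $T$ to $L$. Step (6) treats the case where it is surjective, and steps (7)--(9) construct the valuation in the other case.

(1) {\em Restriction to $L$.} Write $\phi\mapsto\bar\phi$ for the restriction $S\to k[L]$, with image $\bar S$ and kernel $I$. Translations by $L$ commute with $G_L$, so Lemma~\ref{additive} applies to $\bar S$. In particular $\bar S$ is polynomial, and $E$ acts faithfully on it. It follows that $I=(f_1,\ldots,f_a)$, where the $f_j$ are homogeneous and form, together with any homogeneous lifts of the generators of $\bar S$, a system of polynomial generators of $S$. We order the $f_j$ by non-decreasing degree.

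By faithfulness no mirror lies in the prime ideal $I$, so $\theta\notin I$. A reflection in $G\setminus G_L$ with mirror $\ell$ acts on $S$ as a reflection $\sigma$, whose mirror $h$ generates $\ell k[V]\cap S$. It is then a reflection on $\bar S$ as well. These reflections generate $E$. We have $\sigma f_j-f_j=hf'$, where $f'\in I$ has smaller degree than $f_j$. Hence
\begin{equation}\label{triangular}
\sigma f_j-f_j\in(f_1,\ldots,f_{j-1})\qquad\hbox{for all }\sigma\in E.
\end{equation}

(2) {\em The action of $E$ on $\bar S$.} Let $N$ be the kernel of the action of $E$ on $B$; it is an additive subgroup of $\Hom(B,U)$. The group $E/N$ acts faithfully and irreducibly on $B$ and is generated by reflections. We claim that
\begin{equation}\label{hone}
H^1\bigl(E/N,\Hom(B,U)/N\bigr)=0.
\end{equation}
This is clear if $U=0$. It is also clear if $b=1$, since then $p\nmid|E/N|$. Otherwise $3\leq b+1\leq n\leq p-2$. The irreducible group $E/N$ has no non-trivial normal $p$-subgroup, so by Proposition~\ref{cited}(i) every extension of $k$ by $B^*$ splits. Thus $H^1(E/N,B^*)=0$. Over $\F_p$, the module $B^*$ is the sum of the scalar multiples of one simple submodule. So $B^*$ and $\Hom(B,U)/N$ are both direct sums of copies of that simple module, and (\ref{hone}) follows.

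The choice of a complement of $U$ in $L$ embeds $E$ in $\Hom(B,U)\rtimes E/N$. By (\ref{hone}) the complement can be chosen so that $E$ contains the second factor. We get
$$E=N\rtimes\Gamma,\qquad L=B\oplus U\ \hbox{ as $\Gamma$-modules}.$$
Put $e=|\Gamma|$. The subspaces $F_j$ of Lemma~\ref{additive} are $\Gamma$-stable. If $e>1$, each is the sum of a space of invariants and either $0$ or $B^*$. If $e=1$, then $b=1$. In both cases the basis in that lemma can be taken to consist of a basis of $B^*$ and $m$ forms fixed by $\Gamma$. Hence
$$\bar S=C[\bar z_1,\ldots,\bar z_m],\qquad C=k[\bar g_1,\ldots,\bar g_b]=\bar S\cap k[B].$$
Here the $\bar z_j$ are $\Gamma$-invariant, and the $\bar g_i$ are the $q$-th powers of a basis of $B^*$, for one power $q$ of $p$. So $\Gamma$ acts on the span of the $\bar g_i$ as an irreducible reflection group. The group $N$ fixes $C$ and translates the $\bar z_j$ by elements of $C$. By Proposition~\ref{moore}, the different and the twisted transfer of $E$ on $\bar S$ are
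$$\theta_0=\theta_\Gamma\mu_0^{p-1}\in C,\qquad T_0=T_\Gamma\circ T_N.$$

(3) {\em Comparison of the two differents.} For $\phi\in S$ we have $\overline{T\phi}=\Tr^E(\bar\phi/\bar\theta)$, and this lies in $\bar S^E$. So $c:=\theta_0/\bar\theta$ lies in $\bar S$. As $c$ and $\bar\theta$ divide $\theta_0$, both lie in $C$. By (\ref{triangular}), each element of $E$ has the same determinant on $S_+/S_+^2$ and on $\bar S_+/\bar S_+^2$. So Lemma~\ref{character} shows that $c$ is invariant. We obtain
\begin{equation}\label{restricted}
\overline{T\phi}=c\cdot T_\Gamma T_N(\bar\phi),\qquad c\in C^\Gamma.
\end{equation}
Since $T_G=T\circ T_{G_L}$, the ideal $T(S)$ contains $T_G(k[V])$. By our hypothesis and Lemma~\ref{stabilizer}(ii), it has no zeros outside $U$. Hence the homogeneous element $c$ has no zeros on $B\setminus\{0\}$. In particular, $c$ is a scalar if $b\geq2$.

(4) {\em The algebra $C^\Gamma$ is polynomial.} A Sylow $p$-subgroup of $\Gamma$ fixes some $x\neq0$ in $B$. We just saw that the right side of (\ref{restricted}) is non-zero at $x$ for some $\phi$. It lies in the ideal generated by $T_\Gamma(C)$, so $T_\Gamma(C)$ does not vanish at the image of $x$ in $\Spec C$. By Lemma~\ref{stabilizer}(ii) and (iii), the linear action of $\Gamma$ on $\Spec C$ has the direct summand property. By Proposition~\ref{cited}(ii),
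$$C^\Gamma=k[\bar s_1,\ldots,\bar s_b]$$
with homogeneous $\bar s_i$.

(5) {\em If $b=1$, then $c$ is a power of $\bar s_1^{\,p-1}$, up to a scalar.} Write $\bar g=\bar g_1$, $\bar s_1=\bar g^e$ and $\mu_0=\bar g^j$. Then
$$\theta_0=\bar g^{\,e-1+(p-1)j},$$
and $\bar\theta$ and $c$ are powers of $\bar g$. If $e=1$, then $E$ is a $p$-group, so $\theta$ is a $(p-1)$-st power by Proposition~\ref{hurwitz}(ii), and we are done.

Suppose $e>1$, and lift $\bar g$ to a homogeneous $\Gamma$-eigenvector $g\in S$. Every mirror restricts to a power of $\bar g$, so it has degree at least $q$. If $\phi\in I$ has degree $q$ and $\sigma$ is a reflection with mirror $h$, then $(\sigma\phi-\phi)/h$ is an element of $I$ of degree at most zero. So all such $\phi$ are $E$-invariant. Therefore
$$\sigma g=g+u(\sigma)\qquad(\sigma\in N)$$
defines an additive map $u:N\to I\cap R$. Its kernel $N_1$ is $\Gamma$-stable. Put
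$$|N/N_1|=p^i,\qquad\kappa=(p^i-1)/(p-1).$$
The cyclic group $\Gamma$ acts on $N\subset\Hom(B,U)$ by the $e$-th roots of unity. So $N_1$ and $N/N_1$ are vector spaces over the field they generate. Hence $p^i\equiv1\pmod e$ and $[N_1,\Gamma]=N_1$.

Every element of $E$ of order prime to $p$ is conjugate into $\Gamma$. A reflection $\gamma\in\Gamma$ has $g$ as its only mirror, because $\gamma g-g$ is a non-zero scalar multiple of $g$. The reflections of $G$ that act non-trivially on $B$ are diagonalizable, and their images generate $E/N$. It follows that $\Gamma\leq E_g$. As $N_1$ normalizes $E_g$, also $N_1=[N_1,\Gamma]\leq E_g$. Since $E_g$ preserves the line $kg$, we get $E_g=N_1\Gamma$.

It also follows that the mirrors whose inertia groups are not $p$-groups are exactly the $p^i$ conjugates of $g$. By Proposition~\ref{hurwitz}(ii),
$$\theta=\psi^{p-1}\prod_{\sigma\in N/N_1}\bigl(g+u(\sigma)\bigr)^d$$
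for some $d$ and some semi-invariant $\psi$ prime to $g$. Then $\Gamma$ fixes $\psi$, so $\bar\psi$ is a power of $\bar g^e$. Hence the exponent of $\bar g$ in $\bar\theta$ is congruent to $p^id$ modulo $e(p-1)$.

We compute $d$ on $V$. The inertia group of a height one prime of $k[V]$ over $gS$ maps onto $E_g\neq1$. So this prime is generated by a linear form $\ell$. Since $g\notin I$, the form $\ell$ does not vanish on $L$, and its inertia group $G_\ell$ meets $G_L$ trivially. Therefore $G_\ell\simeq N_1\rtimes\Gamma$, and $V\to Y$ is unramified at $\ell$. So $\ell$ divides $g$ exactly once, and $d$ is the multiplicity of $\ell$ in $\theta_G$, or equivalently in $\theta_{G_\ell}$. Apply Proposition~\ref{moore}(iii) to $G_\ell$, with $k[\ell]$ as base algebra and $n-1$ linear forms fixed by $\Gamma$ as variables. We get
$$d=e-1+(p-1)j_1,$$
where $\ell^{j_1}$ has character $\det(\,\cdot\,|N_1)$. The semi-invariant $g/\ell$ of $G_\ell$ is prime to $\ell$, so $g$ and $\ell$ have the same character.

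Finally, the injective additive function $u/g$ on $N/N_1$ satisfies $\gamma(u(\sigma)/g)=u(\gamma\sigma\gamma^{-1})/g$ for $\gamma\in\Gamma$. So the Moore determinant of its powers $(u/g)^{p^l}$, $0\leq l<i$, is a non-zero semi-invariant with character $\det(\,\cdot\,|N/N_1)$. This determinant is an invariant times $g^{-\kappa}$. As $\bar g^j$ has character $\det(\,\cdot\,|N)$, we conclude that $j\equiv j_1-\kappa\pmod e$. Modulo $e(p-1)$, the exponent of $\bar g$ in $c$ is therefore
\begin{align*}
e-1+(p-1)j-p^id&=(p-1)\bigl(j-\kappa(e-1)-p^ij_1\bigr)\\
&\equiv(p-1)(j+\kappa-j_1)\equiv0.
\end{align*}

(6) {\em If $c$ and one of the $\mu/\mu_0$ are non-zero scalars, then $R$ is polynomial.} In this case (\ref{restricted}), step (4) and Proposition~\ref{moore}(ii) show that the homogeneous ideal $T(S)$ contains an element with non-zero constant term. Choose a homogeneous $\phi_0$ with $T\phi_0=1$, and put $f_j'=T(f_j\phi_0)\in R$. For all $\phi,\psi\in S$ we have
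\begin{equation}\label{leibniz}
T(\psi\phi)-\psi T(\phi)=\sum_{\sigma\in E}(\sigma\psi-\psi)\,\sigma(\phi/\theta).
\end{equation}
Since $\theta\notin I$, this and (\ref{triangular}) give $f_j'-f_j\in(f_1,\ldots,f_{j-1})$. So the $f_j'$ generate $I$.

The retraction $\phi\mapsto T(\phi\phi_0)$ of $S$ onto $R$ shows that $I\cap R=(f_1',\ldots,f_a')R$. It induces a retraction of $\bar S$ onto $\bar S^E$, so
$$R/(f_1',\ldots,f_a')R\simeq\bar S^E.$$
Moreover $\bar S^E$ is a direct summand of $\bar S^\Gamma=k[\bar s,\bar z]$. Hence $\bar S^E/(\bar s_1,\ldots,\bar s_b)\bar S^E$ embeds in $k[\bar z]$, and so it is the image of the restriction $R\to k[U]$. This image is stable under translations by $U$, so it has $m$ homogeneous generators, by Lemma~\ref{additive}. Thus $R_+$ is generated by $a+b+m=n$ homogeneous elements, and $R$ is polynomial.

The hypothesis of this step holds when $U=0$. Indeed, then $N=1$ and $\mu=\mu_0=1$. If $b\geq2$, then $c$ is a scalar by (3). If $b=1$, then $c$ is an invariant dividing $\bar g^{e-1}$, hence a scalar.

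From now on we assume that the hypothesis fails. Then $a+b\leq n-1$. Let $\ord$ be the monomial valuation of $k[\bar s_1,\ldots,\bar s_b]$ with all weights one. By (3) and (5), either $c$ is a scalar or $\ord c\geq p-1$. So in all remaining cases
\begin{equation}\label{gain}
\ord c+(p-1)\min_\mu\ord(\mu/\mu_0)\geq p-1.
\end{equation}

(7) {\em A family of valuations.} Choose homogeneous lifts $g_i$ and $z_j$, so that $S=k[f,g,z]$. We identify $\bar S$ with the subalgebra $k[g,z]$ and $C$ with $k[g]$, and write $s_i\in k[g]$ for $\bar s_i$. Let $\Gamma'$ be the group $\Gamma$ acting on $S$ through its action on $C$, with the $f_j$ and $z_j$ fixed. This action may differ from that of the subgroup $\Gamma\leq E$. Its invariant ring is
$$P=k[f,s,z],$$
and its twisted transfer is the $k[f,z]$-linear extension of $T_\Gamma$.

Let $v_1,v_2,\ldots$ be the finitely many extensions of $\ord$ to $k(g)$. They are conjugate under $\Gamma$ and have values in $\frac1e\Z$. For every non-zero linear form $\xi$ in $g_1,\ldots,g_b$ we claim that
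\begin{equation}\label{linearform}
0<v_i(\xi)\leq1.
\end{equation}
The first inequality holds because a power of $\xi$ lies in $(s_1,\ldots,s_b)C$. Suppose $1<\rho<v_i(\xi)$, and take $x\in k^b$ with $\xi(x)=1$. Extend $v_i$ to $C[\eta]$ by giving a new variable $\eta$ the weight $\rho$, and pull back along the injection $g\mapsto g+\eta x$. Each $s_j(g+\eta x)-s_j(g)$ has value greater than one, so the result is again an extension of $\ord$. Its value at $\xi$ is $\rho$. Varying $\rho$ gives infinitely many extensions, a contradiction.

Put $w_j=a+1-j$. For rational $\lambda\geq0$ define valuations on $S$ by
$$v_{i,\lambda}\Bigl(\sum\phi_{\alpha\gamma}f^\alpha z^\gamma\Bigr)=\min_{\alpha,\gamma}\bigl(v_i(\phi_{\alpha\gamma})+|\alpha|+\lambda\,w\cdot\alpha\bigr),\qquad\phi_{\alpha\gamma}\in C,$$
and put $\nu_\lambda=\min_iv_{i,\lambda}$. On $k[g,z]$ this does not depend on $\lambda$, and there we write $\nu$. The $v_{i,\lambda}$ form one $\Gamma'$-orbit. So they are all the extensions of the monomial valuation of $P$ with weight $1+\lambda w_j$ on $f_j$, weight $1$ on the $s_j$ and weight $0$ on the $z_j$.

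Let $\lambda>0$ and $\sigma\in E$. Besides (\ref{triangular}) we have $\sigma s_j-s_j\in I$ and $\sigma z_j-z_j\in(f,g)S$. So $\sigma$ changes each generator of $P$ by an element of strictly larger value. Hence $v_{i,\lambda}\circ\sigma$ and $v_{i,\lambda}$ agree on $P$, and $E$ permutes the $v_{i,\lambda}$.

Define
$$\eps_\Gamma=\inf_{0\neq\phi\in C}\bigl(\nu(T_\Gamma\phi)-\nu(\phi)\bigr),\qquad
\eps(\lambda)=\inf_{0\neq\phi\in S}\bigl(\nu_\lambda(T\phi)-\nu_\lambda(\phi)\bigr).$$
Every element of $\Frac S$ can be written with a denominator in $P$. For $\lambda>0$, such a denominator and the product of its $E$-conjugates have values that do not depend on $i$. So the infima in Proposition~\ref{hurwitz}(iii), for $\Gamma'$ and for $E$, can be taken over $S$. For $\Gamma'$ the infimum is $\eps_\Gamma$, by $k[f,z]$-linearity. We obtain for $\lambda>0$
\begin{align}
A_Y(v_{i,\lambda})&=a+b+\lambda\,\frac{a(a+1)}2+\eps_\Gamma,\label{AY}\\
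\eps(\lambda)&=\min_i\bigl(A_Y(v_{i,\lambda})-A_X(v_{i,\lambda})\bigr)
=\min_i\bigl(\delta(v_{i,\lambda})-v_{i,\lambda}(\theta)\bigr).\label{AX}
\end{align}
It remains to prove
\begin{equation}\label{goal}
\eps(1)\geq\eps_\Gamma+p-1.
\end{equation}
Indeed, since $a+b\leq n-1$ and $a\leq n-2$, formulas (\ref{AY})--(\ref{goal}) give
$$A_X(v_{i,1})\leq a+b+\frac{a(a+1)}2-(p-1)\leq\frac{n(n-1)}2-(p-1).$$

(8) {\em We have $\eps(0)\geq\eps_\Gamma$.} Put $\gotn=(f_1,\ldots,f_a,s_1,\ldots,s_b)S$. We first show that $T(\gotn^l)\subseteq\gotn^l$ for all $l$. Adjoin $E$-invariant variables $Q_1,\ldots,Q_b$, extend $T$ linearly over $k[Q]$, and consider
$$J=(f_1,\ldots,f_a,\,s_1-Q_1,\ldots,s_b-Q_b)\subset S[Q].$$
This ideal is $E$-stable, because $\sigma s_j-s_j\in I$. It is generated by part of a system of polynomial generators, so the $J$-adic order is an $E$-invariant valuation. Since $J\cap S=I$, the order of $\theta$ is zero. Hence $T(J^l)\subseteq J^l$. Setting $Q=0$ commutes with $T$ and maps $J^l$ onto $\gotn^l$, which proves the inclusion.

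The module $C$ is free over $C^\Gamma$, and $T_\Gamma$ generates its dual. So there are dual bases $\psi_j,\psi_j^*\in C$ with
$$\phi=\sum_jT_\Gamma(\phi\psi_j^*)\,\psi_j\qquad\hbox{for all }\phi\in S.$$
The coefficients lie in $P$ and have $\nu_0$-value at least $\nu_0(\phi)+\eps_\Gamma$. On $P$ the function $\nu_0$ is the $(f,s)$-adic order. So a non-zero $\phi$ lies in $\gotn^l$ for some integer $l\geq\nu_0(\phi)+\eps_\Gamma$. Then $T\phi\in\gotn^l$, and $\nu_0(T\phi)\geq l$.

(9) {\em The slopes of $\eps$.} For $0\neq\phi\in k[g,z]$ and an exponent $\alpha$, write
$$T(f^\alpha\phi)=\sum_{\alpha'}f^{\alpha'}\phi_{\alpha'},\qquad\phi_{\alpha'}\in k[g,z].$$
By the definition of $\nu_\lambda$, the function $\eps(\lambda)$ is the infimum of the affine functions $\tau+\beta\lambda$ given by all non-zero terms of all these expansions, where
$$\tau=\nu(\phi_{\alpha'})-\nu(\phi)+|\alpha'|-|\alpha|\in\tfrac1e\Z,\qquad\beta=w\cdot(\alpha'-\alpha)\in\Z.$$
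By (8) we always have $\tau\geq\eps_\Gamma$.

Apply (\ref{leibniz}) with $\psi=f^\alpha$, and use the monomial valuation with weight $w_j$ on $f_j$ and weight zero on $g$ and $z$. It vanishes on $\theta$, and by (\ref{triangular}) each $\sigma f^\alpha-f^\alpha$ has value greater than $w\cdot\alpha$. So $\beta>0$ unless $\alpha'=\alpha$, and $\phi_\alpha=\overline{T\phi}$. By (\ref{restricted}), Proposition~\ref{moore}(i) and (\ref{gain}),
\begin{align*}
\nu(\phi_\alpha)&\geq\ord c+\eps_\Gamma+(p-1)\min_\mu\ord(\mu/\mu_0)+\nu(\phi)\\
&\geq\nu(\phi)+\eps_\Gamma+p-1.
\end{align*}
Hence each of our affine functions has $\beta\geq0$, and
\begin{equation}\label{flat}
\tau\geq\eps_\Gamma+p-1\qquad\hbox{if }\beta=0.
\end{equation}

The numbers $\tau$ and $\beta$ lie in discrete sets and are bounded below. So only finitely many of these functions matter for $1\leq\lambda\leq2$, and one of them agrees with $\eps$ at all rational points of an interval $[1,\lambda_1]$ with $\lambda_1>1$. Fix this function $\tau+\beta\lambda$. We claim that $p-1$ divides $\beta$.

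Let $h$ be a mirror. If $E_h$ is a $p$-group, then $p-1$ divides the multiplicity of $h$ in $\theta$. Otherwise $E_h$ contains some $\sigma\notin N$. For some $j$ we then have $\sigma g_j-g_j\in\xi+I$, where $\xi$ is a non-zero linear form in $g_1,\ldots,g_b$. This homogeneous element is not in $S_+^2$, so it is irreducible and equals $h$ up to a scalar. By (\ref{linearform}) we get $v_{i,\lambda}(h)=v_i(\xi)\in\frac1e\Z$ for $\lambda>0$. All values of $v_{i,\lambda}$ lie in $\frac1e\Z+\lambda\Z$. So (\ref{AX}) and Proposition~\ref{hurwitz}(ii) give
$$\tau+\beta\lambda=\eps(\lambda)\in\tfrac1e\Z+(p-1)\lambda\Z$$
for rational $\lambda\in[1,\lambda_1]$. Take $\lambda=M'/M$ in this interval, where $M$ is a large multiple of $e(p-1)$ and $M'\equiv1\pmod{p-1}$. Multiplying by $M$ gives $\beta\equiv\beta M'\equiv0\pmod{p-1}$, as claimed.

If $\beta>0$, then $\eps(1)=\tau+\beta\geq\eps_\Gamma+p-1$. If $\beta=0$, the same inequality is (\ref{flat}). This proves (\ref{goal}), and with it the theorem.
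\end{proof}

\end{document}
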